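\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cantor}{2^{\mathbb{N}}}
\newcommand{\baire}{\mathbb{N}^{\mathbb{N}}}
\newcommand{\bin}{2^{<\mathbb{N}}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\bS}{\mathbf{\Sigma}}
\newcommand{\bP}{\mathbf{\Pi}}
\newcommand{\res}{{\upharpoonright}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\proj}{proj}

\title{Definable Tukey maps between Borel directed orders}
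\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show in ZFC that there is a Tukey reduction between two Borel directed orders which no projective map witnesses, and one between two Borel ideals on $\N$ which no Borel map witnesses. We also show that a Tukey reduction between analytic basic orders is always witnessed by a map of Baire class $1$.
\end{abstract}

\maketitle

\section{Introduction}

A map $f:D\to E$ between directed orders is Tukey if the preimage of every bounded subset of $E$ is bounded in $D$. When such a map exists we write $D\le_T E$. The definition allows arbitrary maps, even when $D$ and $E$ are Borel. Nevertheless, the reductions met in practice, such as those found by Fremlin \cite{Fremlin} among the directed orders of measure theory, are given by explicit constructions. We study the definability problem for the Tukey order: if $D$ and $E$ are Borel and $D\le_T E$, must there be a definable Tukey map from $D$ to $E$?

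The main positive result is due to Solecki and Todorcevic \cite{ST} (see also \cite{Solecki}). They introduced the analytic basic orders, a class which includes the analytic P-ideals on $\N$ and the analytic $\sigma$-ideals of compact sets. They proved that a reduction between two such orders is witnessed by a map measurable with respect to the $\sigma$-algebra $\sigma(\bS^1_1)$ generated by the analytic sets. Outside this class, M\'atrai \cite{Matrai} considered reductions of the maximal cofinal type to analytic ideals, and proved that it is independent of ZFC whether they are witnessed by definable maps. As far as we know, it remained open whether ZFC alone provides a counterexample, and whether the maps of Solecki and Todorcevic can be taken to be Borel. (Borel morphisms between the relations that define cardinal invariants, a related but different subject, are studied in \cite{Blass,CMS}.)

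We show that the definability problem has a negative answer in ZFC. There are Borel directed orders $D\le_T E$ with no projective Tukey map from $D$ to $E$ (Theorem \ref{noprojective}). In particular this is so in $L$, where the reals have a projective well-ordering. The reason is that the Tukey order on Borel directed orders is not itself projective: it can express that a Borel family of countable sets of reals is non-stationary. These orders are not ideals on $\N$. For ideals we show that there are Borel ideals $\I\le_T\J$ with no Borel Tukey map (Theorem \ref{noborel}). On the other hand, for analytic basic orders we improve the theorem of Solecki and Todorcevic from $\sigma(\bS^1_1)$-measurable maps to maps of Baire class $1$ (Theorem \ref{baireone}).

Both counterexamples are obtained by comparing the complexity of having a reduction with the complexity of having a definable one. This is the method by which Greb\'ik and Uzc\'ategui \cite{GU} obtained a tall $F_\sigma$ ideal without a Borel selector. The lower bounds needed for it come from a single combinatorial lemma, which combines a pigeonhole argument on rapidly growing intervals, of the kind used by Louveau and Veli\v{c}kovi\'c \cite{LV}, with reflection to a countable model.

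\section{Preliminaries}

We follow \cite{Kechris} for descriptive set theory and identify the power set of a countable set with a Cantor space. We write $s\sqsubset z$ if $s$ is a finite initial segment of $z$, and $[T]$ for the set of branches of a tree $T$. A map is $\bS^1_n$ if its graph is, and it is projective if it is $\bS^1_n$ for some $n$. Every $\sigma(\bS^1_1)$-measurable map between Borel sets is $\bS^1_2$. A map is of Baire class $1$ if preimages of open sets are $F_\sigma$.

A \emph{directed order} is a partial order in which any two elements have an upper bound. It is \emph{Borel} if its underlying set is a Borel subset of a Polish space and its order relation is Borel. Ideals are ordered by inclusion, so a subfamily of an ideal is bounded if and only if its union belongs to the ideal.

\begin{definition}[Solecki--Todorcevic \cite{ST}]
A directed order $D$ with a separable metric topology is basic if
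\begin{itemize}
\item any two elements have a least upper bound, and $\vee:D\times D\to D$ is continuous,
\item every bounded sequence has a convergent subsequence,
\item every convergent sequence has a bounded subsequence.
\end{itemize}
\end{definition}

The order relation of a basic order is closed, since $x\le y$ if and only if $x\vee y=y$.

\begin{theorem}[Solecki--Todorcevic \cite{ST}]\label{polish}
If the topology of a basic order is analytic, then it is Polish.
\end{theorem}

We use the usual coding of Borel functions in the following form.

\begin{lemma}[see {\cite[Section 4.1]{GU}}]\label{coding}
There are a $\bP^1_1$ subset $\mathsf{Code}$ of a Polish space and a $\bS^1_1$ relation $R(c,y,y')$ such that the sections $R_c$, for $c\in\mathsf{Code}$, are exactly the graphs of the Borel functions from $\cantor$ to $\cantor$.
\end{lemma}

A compact set $K\subseteq\cantor$ has \emph{rank at most $r$} if its $r$-th Cantor--Bendixson derivative $K^{(r)}$ is empty, and \emph{finite rank} if this holds for some $r\in\N$. Having rank at most $r$ is preserved by closed subsets and finite unions. The sets of finite rank are countable, and they form a Borel subset of the hyperspace $K(\cantor)$ because the derivative is a Borel map.

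For $Q\subseteq\bin$, let $\lim Q$ be the set of branches of the tree generated by $Q$. Thus $z\in\lim Q$ if and only if every initial segment of $z$ has an extension in $Q$. The map $Q\mapsto\lim Q$ is Borel, and $\lim(Q\cup Q')=\lim Q\cup\lim Q'$.

\section{Positive results}

In this section we prove that reductions between analytic basic orders are witnessed by maps of Baire class $1$. The first lemma is a local form of the third axiom of basic orders; facts of this kind go back to \cite{ST}.

\begin{lemma}\label{localbound}
Let $D$ be a basic order, let $x_k\to d$ in $D$ and let $U$ be a neighborhood of $d$. Then some element of $U$ is above infinitely many of the $x_k$.
\end{lemma}

\begin{proof}
Take an open $V\ni d$ with $\overline V\subseteq U$. We choose a subsequence such that $y\in V$ and $y\vee d\in V$ whenever $y$ is the join of finitely many of its terms. This can be done by recursion: as $x\to d$, both $x$ and $x\vee d$ tend to $d\in V$, and for each join $y$ of terms already chosen, both $y\vee x$ and $y\vee x\vee d$ tend to $y\vee d\in V$. Pass to a further subsequence which is bounded. The joins of its initial segments form a bounded increasing sequence in $V$, which has a subsequence converging to some $d'\in\overline V$. Since the order is closed, $d'$ is above all these joins.
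\end{proof}

\begin{lemma}\label{interior}
Let $S_0,S_1,\dots$ be downward closed subsets of a basic order. If $\bigcup_n S_n$ is a neighborhood of $d$, then so is some $S_n$.
\end{lemma}

\begin{proof}
Suppose not. For each $k$ choose points $x_{k,n}\notin S_n$, $n\le k$, so close to $d$ that $x_k=\bigvee_{n\le k}x_{k,n}$ is within $2^{-k}$ of $d$. By Lemma \ref{localbound} there are $n$ and $d'\in S_n$ such that $x_k\le d'$ for infinitely many $k$. For such a $k\ge n$ we get $x_{k,n}\in S_n$, a contradiction.
\end{proof}

\begin{theorem}\label{baireone}
Let $D$ be a basic order and $E$ an analytic basic order. If $D\le_T E$, then there is a Tukey map from $D$ to $E$ of Baire class $1$.
\end{theorem}

\begin{proof}
Let $f:D\to E$ be a Tukey map. For an open $V\subseteq E$, let $O(V)$ be the interior of the downward closed set
\[
\{d\in D:\ \exists d'\ge d\ \ f(d')\in V\}.
\]
Then $O(E)=D$, and $O(\bigcup_n V_n)=\bigcup_n O(V_n)$ by Lemma \ref{interior}.

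We now argue as in the Kuratowski--Ryll-Nardzewski selection theorem. By Theorem \ref{polish}, $E$ has a complete compatible metric. Fix open sets $V_\tau\subseteq E$, $\tau\in\N^{<\N}$, such that $V_\emptyset=E$, $V_\tau=\bigcup_n V_{\tau^\frown n}$, and $V_\tau$ has diameter at most $2^{-|\tau|}$ when $\tau\neq\emptyset$. For $d\in D$ define $\alpha_d\in\baire$ by letting $\alpha_d(k)$ be the least $n$ with $d\in O(V_{(\alpha_d\res k)^\frown n})$. Let $g(d)$ be the unique point of $\bigcap_k\overline{V_{\alpha_d\res k}}$. Each set $\{d:\tau\sqsubset\alpha_d\}$ is a finite Boolean combination of open sets, and $g(d)$ depends continuously on $\alpha_d$. Hence $g$ is of Baire class $1$. By construction,
\begin{equation}\label{approx}
g(d)\in\overline{\{f(d'):d'\ge d\}}\qquad\text{for every }d\in D.
\end{equation}

It remains to see that $g$ is Tukey. Let $c\in E$ be such that $S=\{d:g(d)\le c\}$ is nonempty, and let $\{d_i:i\in\N\}$ be a dense subset of $S$. By \eqref{approx}, for each $k$ we can choose $d_{k,i}\ge d_i$, $i\le k$, such that
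\[
c_k=c\vee\bigvee_{i\le k}f(d_{k,i})
\]
is within $2^{-k}$ of $c\vee\bigvee_{i\le k}g(d_i)=c$. Some $c'\in E$ is above infinitely many of the $c_k$. Let $d^*$ be an upper bound of $\{d:f(d)\le c'\}$. Then $d_i\le d^*$ for every $i$. Since the order is closed, $d^*$ is an upper bound of $S$.
\end{proof}

Analytic P-ideals with the submeasure topology and analytic $\sigma$-ideals of compact sets with the Vietoris topology are analytic basic orders (see \cite{ST,Solecki}). So we get the following.

\begin{corollary}
Let each of $D$ and $E$ be an analytic P-ideal on $\N$ or an analytic $\sigma$-ideal of compact subsets of a compact metric space. If $D\le_T E$, then there is a Borel Tukey map from $D$ to $E$.
\end{corollary}

\section{Negative results}

In this section we prove the combinatorial lemma mentioned in the introduction. We apply it first to Borel ideals on a countable set, and then to Borel ideals of countable sets of reals.

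\subsection{Thin sets}

Fix a recursive enumeration $(s_n)_{n\in\N}$ of $\bin$ without repetitions. Partition $\N$ into intervals $\Delta_n=[\ell_n,\ell_{n+1})$ by setting
\[
\ell_0=0,\qquad p_n=2^{\ell_n+1},\qquad |\Delta_n|=p_n^{\,n}.
\]
Since $\ell_n\ge n$, we have $p_n\ge\ell_n+n+2$. For $u\in\Delta_n$ we write $s(u)=s_n$.

\begin{definition}
A set $B\subseteq\N$ is $k$-thin if $|B\cap\Delta_n|\le p_n^{\,k}$ for all $n$. It is thin if it is $k$-thin for some $k$. We put
\[
Q_k(B)=\{s_n:|B\cap\Delta_n|>p_n^{\,k}\}.
\]
\end{definition}

The union of two $k$-thin sets is $(k+1)$-thin, so the thin sets form an $F_\sigma$ ideal containing the finite sets. If $B$ is not thin, then every $Q_k(B)$ is infinite.

Let $X=\cantor\times\prod_n\Delta_n$. To each $e=(z,t)\in X$ we assign the $0$-thin set
\[
B_e=\{t(n):s_n\sqsubset z\}.
\]
The next lemma gives a family of points $e$ such that the union of the sets $B_e$ is large on a prescribed branch $a$, while any other assignment of thin sets has a large union only on that branch. Below, $\theta$ is a sufficiently large regular cardinal.

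\begin{lemma}\label{blocks}
Let $M$ be a countable elementary submodel of $H(\theta)$ and let $a\in\cantor$. There are a point $e^*=(a,t^*)\in X$, finite sets $Z_k\subseteq X\cap M$ and integers $n_0<n_1<\cdots$ such that the following hold, where $Z^i=\bigcup_{k\ge i}Z_k$ and $W=\bigcup_k\Delta_{n_k}$.
\begin{itemize}
\item[(i)] If $Y\in M$ and $e^*\in Y\subseteq X$, then $Z^i\subseteq Y$ for all large $i$.
\item[(ii)] For every $k$ we have $s_{n_k}\sqsubset a$ and $|\Delta_{n_k}\cap\bigcup_{e\in Z_k}B_e|>p_{n_k}^{\,k}$.
\item[(iii)] If $g:X\to\mathcal P(\N)$ is in $M$ and $g(e^*)$ is thin, then $\bigcup_{e\in Z^i}g(e)\setminus W$ is thin for all large $i$.
\item[(iv)] If $Q:X\to\mathcal P(\bin)$ is in $M$ and $\lim Q(e^*)$ has finite rank, then $\lim\bigcup_{e\in Z^i}Q(e)$ has finite rank for all large $i$.
\end{itemize}
\end{lemma}

\begin{proof}
Call $Y\subseteq X$ \emph{rich} if $\Delta_n\subseteq\bigcup_{e\in Y}B_e$ for all but finitely many $n$ with $s_n\sqsubset a$. If $Y$ is not rich, then for infinitely many $n$ there is $u_n\in\Delta_n$ such that $t(n)\ne u_n$ whenever $(a,t)\in Y$. In that case $\{t:(a,t)\in Y\}$ is nowhere dense in $\prod_n\Delta_n$. By the Baire category theorem we can therefore choose $e^*=(a,t^*)$ so that every subset of $X$ which belongs to $M$ and contains $e^*$ is rich.

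Let $(Y'_i)_i$ list these subsets. Let $(g_i)_i$ list the maps $g:X\to\mathcal P(\N)$ in $M$ for which $g(e^*)$ is thin, and fix $r_i$ such that $g_i(e^*)$ is $r_i$-thin. Let $Y_k$ be the set of all $e\in X$ such that, for every $i\le k$,
\[
e\in Y'_i,\qquad g_i(e)\text{ is $r_i$-thin},\qquad g_i(e)\cap[0,\ell_k)=g_i(e^*)\cap[0,\ell_k).
\]
Then $e^*\in Y_k\in M$, so $Y_k$ is rich.

We define $n_k$ and $Z_k\subseteq Y_k\cap M$ by recursion. Choose $n=n_k\ge 2k+2$, larger than the integers chosen before, such that $s_n\sqsubset a$ and $\Delta_n\subseteq\bigcup_{e\in Y_k}B_e$. By elementarity, for each $u\in\Delta_n$ there is $e_u\in Y_k\cap M$ with $u\in B_{e_u}$. The tuple
\[
\bigl(g_i(e_u)\cap[0,\ell_n)\bigr)_{i\le k}
\]
takes at most $2^{(k+1)\ell_n}\le p_n^{\,k+1}$ values. So it is constant on a set $U\subseteq\Delta_n$ of size at least $p_n^{\,n-k-1}>p_n^{\,k}$. Put $Z_k=\{e_u:u\in U\}$. Then (i) and (ii) hold, and $|Z_k|\le|\Delta_{n_k}|$.

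For (iii), fix $i$ and $m\notin\{n_k:k\in\N\}$. We count the distinct sets $g_i(e)\cap\Delta_m$ with $e\in Z_k$ and $k\ge i$.
\begin{itemize}
\item The sets $Z_k$ with $n_k<m$ have at most $\ell_m$ elements altogether.
\item Each $Z_k$ with $n_k>m$ and $k\le m$ contributes only one set, by the choice of $U$.
\item Each $Z_k$ with $k>m$ contributes only $g_i(e^*)\cap\Delta_m$, because $Z_k\subseteq Y_k$.
\end{itemize}
So there are at most $\ell_m+m+2\le p_m$ such sets, each of size at most $p_m^{\,r_i}$. Hence $\bigcup_{e\in Z^i}g_i(e)\setminus W$ is $(r_i+1)$-thin, and (iii) follows.

For (iv), suppose $\lim Q(e^*)$ has rank at most $r$. By (i), for large $i$ the set $\lim Q(e)$ has rank at most $r$ for every $e\in Z^i$. Fix such an $i$ and let $K=\lim\bigcup_{e\in Z^i}Q(e)$. If $z\notin\lim Q(e^*)$, then some $s\sqsubset z$ has no extension in $Q(e^*)$. By (i), $s$ has an extension in $Q(e)$ for only finitely many $e\in Z^i$. So the part of $K$ extending $s$ is covered by finitely many sets of rank at most $r$, and $z\notin K^{(r)}$. Thus $K^{(r)}\subseteq\lim Q(e^*)$ and $K^{(2r)}=\emptyset$.
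\end{proof}

Note that $Z^0\setminus Z^i$ is finite for every $i$. Note also that, by (i), if $h:X\to\N$ is in $M$, then $h(e)=h(e^*)$ for all but finitely many $e\in Z^0$.

\subsection{Two Borel ideals without a Borel Tukey map}

Let $\I$ be the family of all thin sets $B\subseteq\N$ such that $\lim\{s(u):u\in B\}$ has finite rank. It is a Borel ideal, and $B_e\in\I$ for every $e\in X$.

\begin{definition}
For a tree $T$ on $2\times\N$, let $\Omega_T=\{(u,v)\in\N\times\N^{<\N}:(s(u),v)\in T\}$. For $C\subseteq\Omega_T$ put $\pi(C)=\{u:\exists v\ (u,v)\in C\}$. Let $\J_T$ be the family of all $C\subseteq\Omega_T$ such that
\begin{itemize}
\item[(1)] $\pi(C)\in\I$,
\item[(2)] for every $j$, the set $\{v(j):(u,v)\in C,\ j<|v|\}$ is finite.
\end{itemize}
\end{definition}

Then $\J_T$ is an ideal on the countable set $\Omega_T$, and $\{(T,C):C\in\J_T\}$ is Borel.

\begin{lemma}\label{treelemma}
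Let $T$ be a tree on $2\times\N$.
\begin{itemize}
\item[(a)] If for every compact $K\subseteq\cantor$ of finite rank there is $y\in\baire$ with $K\times\{y\}\subseteq[T]$, then $\I\le_T\J_T$.
\item[(b)] If $\I\le_T\J_T$, then $\proj[T]=\cantor$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Given $B\in\I$, let $K$ be the closure of $\{s(u)^\frown 0^\infty:u\in B\}$. Its derivative is contained in $\lim\{s(u):u\in B\}$, so $K$ has finite rank. Choose $y$ with $K\times\{y\}\subseteq[T]$ and put
\[
f(B)=\{(u,\,y\res|s(u)|):u\in B\}.
\]
Then $f(B)\in\J_T$ and $\pi(f(B))=B$. If $f(B)\subseteq C\in\J_T$, then $B\subseteq\pi(C)\in\I$. So $f$ is Tukey.

(b) Suppose $a\notin\proj[T]$ and let $f:\I\to\J_T$ be any map. Put $F(e)=f(B_e)$ for $e\in X$, and apply Lemma \ref{blocks} to $a$ and a model $M$ containing $F$. By (ii), $\bigcup_{e\in Z^0}B_e$ is not thin, so $\{B_e:e\in Z^0\}$ is unbounded in $\I$. We show that $C=\bigcup_{e\in Z^0}F(e)$ belongs to $\J_T$, so that $f$ is not Tukey.

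For each $j$, let $h_j(e)$ be the largest value $v(j)$ with $(u,v)\in F(e)$ and $j<|v|$, or $0$ if there is none. The map $h_j$ is in $M$, so it takes finitely many values on $Z^0$. Thus $C$ satisfies (2). Since $a\notin\proj[T]$, it follows from (2) and K\"onig's lemma that only finitely many initial segments of $a$ have the form $s(u)$ with $u\in\pi(C)$. Hence $\pi(C)\cap W$ is finite. By (iii), applied to $g(e)=\pi(F(e))$, the set $\pi(C)\setminus W$ is thin. By (iv), applied to $Q(e)=\{s(u):u\in\pi(F(e))\}$, the set $\lim\{s(u):u\in\pi(C)\}$ has finite rank. In both applications the finitely many points of $Z^0\setminus Z^i$ do no harm, because each $\pi(F(e))$ is in $\I$. So $C$ satisfies (1).
\end{proof}

\begin{proposition}\label{pihard}
For every $\bP^1_2$ set $U\subseteq\cantor$ there is a continuous map $x\mapsto T_x$ from $\cantor$ to trees on $2\times\N$ such that
\[
x\in U\iff\I\le_T\J_{T_x}.
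\]
\end{proposition}

\begin{proof}
Write $U=\{x:\forall z\in\cantor\ (x,z)\in A\}$ with $A$ analytic. Let
\[
A'=\{(x,K)\in\cantor\times K(\cantor):K\text{ has finite rank and }\forall z\in K\ (x,z)\in A\}.
\]
By the Lusin--Novikov theorem, the points of a set of finite rank can be enumerated in a Borel way, so $A'$ is analytic. It is nonempty, as it contains every pair $(x,\emptyset)$. Let $(\phi_0,\phi_1):\baire\to A'$ be a continuous surjection. The set
\[
\{(x,z,y):\phi_0(y)=x\text{ and }z\in\phi_1(y)\}
\]
is closed, so it equals $[T]$ for a tree $T$ on $2\times 2\times\N$. Put $T_x=\{(s,v):(x\res|s|,s,v)\in T\}$.

If $x\in U$, then $(x,K)\in A'$ for every $K$ of finite rank, and Lemma \ref{treelemma}(a) applies to $T_x$. If $x\notin U$, then $\proj[T_x]\subseteq A_x\ne\cantor$, and $\I\not\le_T\J_{T_x}$ by Lemma \ref{treelemma}(b).
\end{proof}

\begin{lemma}\label{sigma}
The set of trees $T$ for which there is a Borel Tukey map from $\I$ to $\J_T$ is $\bS^1_2$.
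\end{lemma}

\begin{proof}
Every family of subsets of $\N$ has a countable subfamily with the same union. Hence $f:\I\to\J_T$ is Tukey if and only if $\bigcup_i f(B_i)\in\J_T$ implies $\bigcup_i B_i\in\I$ for every sequence $(B_i)_i$ in $\I$. Identify $\mathcal P(\N\times\N^{<\N})$ with $\cantor$ and use Lemma \ref{coding}. There is a Borel Tukey map if and only if there is $c\in\mathsf{Code}$ such that, for all sequences $(B_i)_i$ and $(C_i)_i$,
\[
\forall i\,\bigl(B_i\in\I\wedge R(c,B_i,C_i)\bigr)\ \Longrightarrow\ \Bigl[\,C_0\in\J_T\ \wedge\ \Bigl(\bigcup_i C_i\in\J_T\Rightarrow\bigcup_i B_i\in\I\Bigr)\Bigr].
\]
This is a $\bP^1_1$ condition on $(c,T)$.
\end{proof}

\begin{theorem}\label{noborel}
There are Borel ideals $\I$ and $\J$ on $\N$ such that $\I\le_T\J$ and no Tukey map from $\I$ to $\J$ is Borel.
\end{theorem}

\begin{proof}
Apply Proposition \ref{pihard} to a $\bP^1_2$ set $U$ which is not $\bS^1_2$. The set of $x$ for which there is a Borel Tukey map from $\I$ to $\J_{T_x}$ is contained in $U$, and it is $\bS^1_2$ by Lemma \ref{sigma}. So it misses some $x\in U$. Take $\J=\J_{T_x}$, transferred to $\N$ by a bijection with the infinite set $\Omega_{T_x}$.
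\end{proof}

\subsection{Two Borel directed orders without a projective Tukey map}

Let $\D$ be an ideal of countable subsets of a Polish space $S$ which contains the singletons. We turn it into a directed order
\[
\widehat\D=\{(\xi,m)\in S^\N\times\N:\ran\xi\in\D\}
\]
by letting $(\xi,m)<(\xi',m')$ if $\ran\xi\subseteq\ran\xi'$ and $m<m'$. A subset of $\widehat\D$ is bounded if and only if the union of the ranges of its first coordinates is in $\D$ and its second coordinates are bounded. If the set $\widehat\D$ is Borel, then so is its order.

\subsubsection{The orders}

Using a recursive pairing function, regard each $z\in\cantor$ as a sequence $(z)_0,(z)_1,\dots$ of elements of $\cantor$. Put
\[
N(z)=\{(z)_i:i\in\N\},\qquad \bar z(j)=((z)_0,\dots,(z)_{j-1}).
\]
Every nonempty countable subset of $\cantor$ is of the form $N(z)$. Moreover,
\begin{equation}\label{determines}
\text{for every $m$ and all large $j$,}\quad \bar z(j)=\bar b(j)\ \text{ implies }\ z\res m=b\res m.
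\end{equation}

Let $G=\{(z,u)\in\cantor\times\N:s(u)\sqsubset z\}$. For $L\subseteq G$ and a $j$-tuple $\sigma$ of elements of $\cantor$, let
\[
\pi(L)=\{u:\exists z\ (z,u)\in L\},\qquad \pi_\sigma(L)=\{u:\exists z\ ((z,u)\in L\wedge\bar z(j)=\sigma)\}.
\]
For $C\subseteq G\times\cantor$ and $w\in\cantor$, let $C^w=\{q\in G:(q,w)\in C\}$ and $\pi(C)=\bigcup_w\pi(C^w)$.

\begin{definition}
A point $b\in\cantor$ is heavy for $L\subseteq G$ if $\pi_{\bar b(j)}(L)$ is not thin for any $j$. A set $B\subseteq\N$ is tame if $\lim Q_k(B)$ has finite rank for some $k$.
\end{definition}

The sets $\pi_{\bar b(j)}(L)$ decrease with $j$. So a point which is heavy for a finite union is heavy for one of its terms. Since $Q_{k+1}(B\cup B')\subseteq Q_k(B)\cup Q_k(B')$, the tame sets form a Borel ideal, which contains the thin sets.

\begin{definition}
Let $A\subseteq\cantor$.
\begin{itemize}
\item $\D_A$ is the family of all countable $L\subseteq G$ such that $\pi(L)$ is tame and no $b\in A$ is heavy for $L$.
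\item $\E_A$ is the family of all countable $C\subseteq G\times\cantor$ such that $\pi(C)$ is tame and there are no $b\in A$ and $w\in\cantor\setminus N(b)$ with $b$ heavy for $C^w$.
\end{itemize}
\end{definition}

By the remarks above, these are ideals containing the singletons. We write $D_A=\widehat{\D_A}$ and $E_A=\widehat{\E_A}$.

\begin{lemma}\label{ordersborel}
If $A$ is Borel, then $D_A$ and $E_A$ are Borel directed orders.
\end{lemma}

\begin{proof}
Suppose $b$ is heavy for $L$. Given $m$ and $k$, choose $j$ as in \eqref{determines}. The set $Q_k(\pi_{\bar b(j)}(L))$ is infinite, and each of its elements of length at least $m$ extends $b\res m$. It follows that $b\in\lim Q_k(\pi(L))$ for every $k$. So if $\pi(L)$ is tame, only countably many points are heavy for $L$. Likewise, if $C$ is countable and $\pi(C)$ is tame, there are only countably many pairs $(b,w)$ with $b$ heavy for $C^w$.

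Being heavy is a Borel relation between a point and an enumeration of a countable set. Thus, on the Borel set where tameness holds, the failure of the last clause in each definition is the projection of a Borel set with countable sections. It is Borel by the Lusin--Novikov theorem.
\end{proof}

\subsubsection{Stationary sets}

Let $H$ be a map which assigns a countable subset of $\cantor$ to each finite tuple of elements of $\cantor$. A set $N\subseteq\cantor$ is \emph{closed under $H$} if $H(\sigma)\subseteq N$ for every finite tuple $\sigma$ from $N$.

\begin{definition}
A set $A\subseteq\cantor$ is non-stationary if there is a map $H$ as above such that $N(a)$ is not closed under $H$ for any $a\in A$. Otherwise $A$ is stationary.
\end{definition}

This is the usual notion, applied to the family $\{N(a):a\in A\}$ of countable sets of reals. Subsets and countable unions of non-stationary sets are non-stationary.

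\begin{theorem}\label{stationary}
For every $A\subseteq\cantor$, we have $D_A\le_T E_A$ if and only if $A$ is non-stationary.
\end{theorem}

\begin{proof}
Suppose first that $H$ witnesses that $A$ is non-stationary. Let $H^*(z)$ be the union of $N(z)$ and all sets $H(\sigma)$ with $\sigma$ a finite tuple from $N(z)$. It is countable and nonempty. For $L\subseteq G$ put
\[
C(L)=\{((z,u),w):(z,u)\in L,\ w\in H^*(z)\}.
\]
Then $\pi(C(L))=\pi(L)$ and $C(L)^w\subseteq L$, so $L\in\D_A$ implies $C(L)\in\E_A$.

Conversely, let $C(L)\in\E_A$. Then $L$ is countable and $\pi(L)$ is tame. Let $b\in A$, and choose a tuple $\sigma$ from $N(b)$ and $w\in H(\sigma)\setminus N(b)$. For large $j$, all entries of $\sigma$ occur in $\bar b(j)$, and then
\[
\pi_{\bar b(j)}(L)=\pi_{\bar b(j)}(C(L)^w).
\]
Since $b$ is not heavy for $C(L)^w$, it is not heavy for $L$. Hence $L\in\D_A$.

The operation $L\mapsto C(L)$ commutes with arbitrary unions. So any map sending $(\xi,m)$ to a pair $(\xi',m)$ with $\ran\xi'=C(\ran\xi)$ is a Tukey map from $D_A$ to $E_A$.

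\smallskip
Now suppose that $A$ is stationary, and let $f:D_A\to E_A$ be any map. For $e=(z,t)\in X$ put $L_e=\{z\}\times B_e$. Since $B_e$ is thin, $L_e\in\D_A$. Choose an enumeration $\xi_e$ of $L_e$ and write $f(\xi_e,0)=(\xi'_e,h(e))$ and $F(e)=\ran\xi'_e$.

Fix Skolem functions for $H(\theta)$, and apply stationarity to the map which sends $\sigma$ to the set of elements of $\cantor$ in the Skolem hull of $\sigma$, $F$ and $h$. We obtain $a\in A$ and a countable elementary submodel $M$ of $H(\theta)$ such that
\[
F,h\in M\qquad\text{and}\qquad M\cap\cantor=N(a).
\]
Apply Lemma \ref{blocks} to $M$ and $a$. For each $j$, the set $\{(z,t)\in X:\bar z(j)=\bar a(j)\}$ belongs to $M$ and contains $e^*$. By (i) and (ii), it follows that $a$ is heavy for $\bigcup_{e\in Z^0}L_e$. Thus $\{(\xi_e,0):e\in Z^0\}$ is unbounded in $D_A$.

We show that its image under $f$ is bounded. The map $h$ takes finitely many values on $Z^0$, so it suffices to prove that $C=\bigcup_{e\in Z^0}F(e)$ belongs to $\E_A$. This is done in the next two claims.

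\begin{claim}
The set $\pi(C)$ is tame.
\end{claim}

Choose $r$ such that $\lim Q_r(\pi(F(e^*)))$ has finite rank. For $e\in X$ put
\[
Q(e)=Q_r(\pi(F(e))),\qquad g(e)=\{u\in\pi(F(e)):s(u)\notin Q(e)\}.
\]
Both maps are in $M$, and $g(e^*)$ is $r$-thin. By (iii) and (iv) there are $i$ and $r'$ such that $\bigcup_{e\in Z^i}g(e)\setminus W$ is $r'$-thin and $\lim\bigcup_{e\in Z^i}Q(e)$ has finite rank. Then
\[
Q_{r'}\Bigl(\bigcup_{e\in Z^i}\pi(F(e))\Bigr)\subseteq\bigcup_{e\in Z^i}Q(e)\ \cup\ \{s_{n_k}:k\in\N\}.
\]
As $\lim\{s_{n_k}:k\in\N\}=\{a\}$, the set $\bigcup_{e\in Z^i}\pi(F(e))$ is tame. So is $\pi(F(e))$ for each of the finitely many $e\in Z^0\setminus Z^i$, and the claim follows.

\begin{claim}
If $b\in A$ and $w\notin N(b)$, then $b$ is not heavy for $C^w$.
\end{claim}

Suppose that it is. For $e\in Z^0$, the set $F(e)$ is a countable element of $M$, so $C\subseteq M$. Each $\pi_{\bar b(j)}(C^w)$ is nonempty, and therefore $w\in M$ and $\bar b(j)\in M$ for all $j$. In particular $w\in N(a)\setminus N(b)$, so $a\res m\ne b\res m$ for some $m$.

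Since $F(e^*)\in\E_A$, the point $b$ is not heavy for $F(e^*)^w$. Choose $j$ so large that $\pi_{\bar b(j)}(F(e^*)^w)$ is thin and \eqref{determines} holds for $m$. The map
\[
g(e)=\pi_{\bar b(j)}(F(e)^w)
\]
belongs to $M$. By (iii), $\bigcup_{e\in Z^i}g(e)\setminus W$ is thin for some $i$. If $u\in g(e)$ and $|s(u)|\ge m$, then $s(u)$ extends $b\res m$, and so $u\notin W$. Hence $W\cap\bigcup_{e\in Z^i}g(e)$ is finite and $\bigcup_{e\in Z^i}g(e)$ is thin. This shows that $b$ is not heavy for $\bigcup_{e\in Z^i}F(e)^w$. Nor is it heavy for $F(e)^w$ when $e\in Z^0\setminus Z^i$, because $F(e)\in\E_A$. So $b$ is not heavy for $C^w$, a contradiction.

\smallskip
Thus $C\in\E_A$, and $f$ is not Tukey.
\end{proof}

\subsubsection{The complexity of the Tukey order}

\begin{corollary}\label{projhard}
For every projective set $U\subseteq\cantor$ there is a Borel set $A\subseteq\cantor\times\cantor$ such that, for all $x$,
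\[
x\in U\iff A_x\text{ is non-stationary}\iff D_{A_x}\le_T E_{A_x}.
\]
\end{corollary}

\begin{proof}
Write $x\in U$ as a formula $\varphi(x)$ consisting of finitely many quantifiers over $\cantor$ followed by a Borel matrix. For $N\subseteq\cantor$, let $\varphi^N(x)$ be the result of restricting these quantifiers to $N$. Put
\[
A=\{(x,a):\varphi^{N(a)}(x)\text{ fails}\}.
\]
This set is Borel, because the restricted quantifiers range over the indices of the $(a)_i$.

Fix $x$. Skolem functions for the subformulas of $\varphi(x)$ and their negations give a map $H$ such that $\varphi^N(x)\Leftrightarrow\varphi(x)$ for every nonempty $N$ closed under $H$. If $x\in U$, then $H$ witnesses that $A_x$ is non-stationary. If $x\notin U$, then for any $H'$ there is $a$ such that $N(a)$ is closed under both $H$ and $H'$, and this $a$ is in $A_x$. So $A_x$ is stationary. The second equivalence is Theorem \ref{stationary}.
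\end{proof}

In this sense the Tukey order on Borel directed orders is not projective. Having a Tukey map of a fixed projective class is a projective condition, and we conclude by comparing the two.

\begin{theorem}\label{noprojective}
There are Borel directed orders $D$ and $E$ such that $D\le_T E$ and no Tukey map from $D$ to $E$ is projective.
\end{theorem}

\begin{proof}
Let $\mathsf S\subseteq\cantor\times\cantor$ be a universal analytic set. For $n\ge1$, let $V_n$ be the set of all $c$ such that there is a $\bS^1_n$ Tukey map from $D_{\mathsf S_c}$ to $E_{\mathsf S_c}$. These orders are projective uniformly in $c$. The $\bS^1_n$ maps can be parametrized by a universal set, and a map $f$ is Tukey if and only if
\[
\forall q\ \exists d\ \forall d'\ \bigl(f(d')\le q\Rightarrow d'\le d\bigr),
\]
where $q$ ranges over its codomain and $d,d'$ over its domain. Hence $V_n$ is projective.

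Fix $n$ and choose $m\ge3$ such that $V_n$ is $\bS^1_m$. Apply Corollary \ref{projhard} to a projective set $U$ which is not $\bS^1_m$, and let $A$ be the resulting Borel set. The set
\[
U'=\{x:\exists c\in V_n\ \ A_x\subseteq\mathsf S_c\}
\]
is $\bS^1_m$. By Theorem \ref{stationary}, $\mathsf S_c$ is non-stationary for every $c\in V_n$, so $U'\subseteq U$. Therefore there is $x\in U\setminus U'$. Put $A^n=A_x$. This is a non-stationary Borel set which is not contained in $\mathsf S_c$ for any $c\in V_n$.

Now let $A^*=\bigcup_{n\ge1}A^n$, $D=D_{A^*}$ and $E=E_{A^*}$. The set $A^*$ is Borel and non-stationary. So $D$ and $E$ are Borel directed orders by Lemma \ref{ordersborel}, and $D\le_T E$ by Theorem \ref{stationary}. Write $A^*=\mathsf S_c$. For every $n$ we have $A^n\subseteq\mathsf S_c$, and hence $c\notin V_n$. That is, no Tukey map from $D$ to $E$ is $\bS^1_n$ for any $n$.
\end{proof}

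For ideals on $\N$, Theorem \ref{noborel} excludes only Borel maps, and we do not know how far it can be strengthened.

\begin{question}
Is it consistent that every Tukey reduction between Borel ideals on $\N$ is witnessed by a $\sigma(\bS^1_1)$-measurable map? Can the ideals in Theorem \ref{noborel} be taken to be $F_\sigma$?
\end{question}

\begin{thebibliography}{9}

\bibitem{Blass} A. Blass, \emph{Reductions between cardinal characteristics of the continuum}, in: Set Theory (Boise, ID, 1992--1994), Contemp. Math. 192, Amer. Math. Soc., 1996, 31--49.

\bibitem{CMS} S. Coskey, T. M\'atrai and J. Stepr\=ans, \emph{Borel Tukey morphisms and combinatorial cardinal invariants of the continuum}, Fund. Math. 223 (2013), 29--48.

\bibitem{Fremlin} D. H. Fremlin, \emph{The partially ordered sets of measure theory and Tukey's ordering}, Note Mat. 11 (1991), 177--214.

\bibitem{GU} J. Greb\'ik and C. Uzc\'ategui, \emph{Bases and Borel selectors for tall families}, J. Symb. Log. 84 (2019), 359--375.

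\bibitem{Kechris} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Graduate Texts in Mathematics 156, Springer, 1995.

\bibitem{LV} A. Louveau and B. Veli\v{c}kovi\'c, \emph{Analytic ideals and cofinal types}, Ann. Pure Appl. Logic 99 (1999), 171--195.

\bibitem{Matrai} T. M\'atrai, \emph{Infinite dimensional perfect set theorems}, Trans. Amer. Math. Soc. 365 (2013), 23--58.

\bibitem{Solecki} S. Solecki, \emph{Tukey reduction among analytic directed orders}, arXiv:1502.04426.

\bibitem{ST} S. Solecki and S. Todorcevic, \emph{Cofinal types of topological directed orders}, Ann. Inst. Fourier (Grenoble) 54 (2004), 1877--1911.

\end{thebibliography}

\end{document}
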